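# Dimer Models as Singular Fibres of Lagrangian Torus Fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, He, Kennaway and Vafa proposed that the mirror of a D3-brane at a toric Calabi-Yau singularity is a $T^3$ in which one circle collapses along the dimer graph. We prove this in the symplectic category, for every toric diagram, every consistent dimer model and all nondegenerate moduli. The mirror $uv=P(z,w)$, with its standard Kähler form, has a continuous Lagrangian $T^3$ fibration over $\mathbb R^3$. Its discriminant is the singular $(p,q)$-web, and its central fibre is the pinched $T^3$ of the chosen dimer model. For centrally symmetric diagrams we also find moduli at which the ordinary alga projection embeds a dimer model.

## 1. Introduction

The quiver theory on D3-branes at a toric singularity is encoded by a bipartite graph on $T^2$ [1]. Feng, He, Kennaway and Vafa [2] explained this by mirror symmetry. The D3-brane becomes a D6-brane on a degenerate SYZ fibre, which they argued is a $T^3$ pinched along the graph. Their argument was topological, and rested on an abstract identification of the mirror curve with the "untwisted" dimer. They conjectured that, for suitable moduli, the argument map (the alga projection) realises this identification.

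The conjecture has been established for triangles, parallelograms and toric del Pezzo surfaces [3,4]. Forsgård showed that the alga retracts onto a dimer model for generic polynomials supported on a circuit, and found obstructions in general [5]. Other work starts from the dimer. Futaki and Ueda build an abstract Lefschetz fibration from it, given an internal perfect matching [6]. Shende, Treumann, Williams and Zaslow embed the untwisted surface in $T^*T^2$ as a Lagrangian [7], which is expected to be a hyperkähler rotation of the curve [8].

Torus fibrations on the mirror have been studied separately. Gross gave the topological negative vertex [9]. The Lagrangian fibrations of [10,11] have thickened discriminants, and single-vertex models for general polygons appear in [12]. Evans and Mauri obtained a continuous Lagrangian fibration with a Y-shaped discriminant for $P=1+z+w$ [13]. These works do not realise a general dimer model as a fibre.

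Here we show that every consistent dimer model occurs as a fibre, inside the actual mirror geometry. The proof does not use the critical points of $P$. It therefore includes the genus zero cases, for which [2] could not describe the D6-branes.

### 1.1 Setup and Organization

Write $x=\log z=p_1+iq_1$ and $y=\log w=p_2+iq_2$. Then $M=(\mathbb C^*)^2=T\times\mathbb R^2$, where $T$ is the torus of angles $q$, identified with $\{p=0\}$. The symplectic form is
$$\omega=\omega_1+\omega_2,\qquad \omega_k=dp_k\wedge dq_k .$$
We write $J$ for the rotation of $\mathbb R^2$ by $\pi/2$.

We review the background in §2 and state the results in §3. In §4 we turn a dimer model into a symplectic surface, and in §5 we show that Seiberg duality changes this surface by an isotopy. In §6 we identify it with the mirror curve. The fibration is built in §7, and §8 treats the alga projection. We conclude in §9. Appendix A proves two symplectic lemmas.

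## 2. Toric Mirrors and Dimer Models

Let $\Delta$ be a two-dimensional convex lattice polygon. A Laurent polynomial $P$ with Newton polygon $\Delta$ is **nondegenerate** if $dP\ne0$ on $\Sigma=\{P=0\}$ and the truncation of $P$ to each side has simple roots. The mirror threefold is
$$\mathcal W=\{uv=P(z,w)\},\qquad \omega_{\mathcal W}=\omega+\tfrac i2(du\wedge d\bar u+dv\wedge d\bar v).$$
The **web** of $\Delta$ is the union of the rays in $\mathbb R^2$ spanned by its outward normals.

A **dimer model** is a bipartite graph $G\subset T$ with disc faces and no univalent vertices. A **zig-zag path** turns maximally left at white vertices and maximally right at black ones. We call $G$ **consistent** if, in the universal cover, no zig-zag path closes or uses an edge twice, and no two paths pass through two common edges in the same order. It has polygon $\Delta$ if its zig-zag classes are the primitive outward normals of $\Delta$, counted with lattice length.

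We erase bivalent vertices, and so allow neighbours of equal colour. This does not affect the zig-zag paths. The theorem of Goncharov and Kenyon ([14, Theorem 2.5]; see also [15]) then says that two consistent models with the same polygon are related by isotopy and two moves:

- **(M1)** Contract an edge between distinct vertices of equal colour, or undo such a contraction.
- **(M2)** Reverse the colours around a square face whose vertices are trivalent and alternate in colour. This is Seiberg duality.

## 3. The General Result

A **drawing** of $G$ consists of two pieces of data. The first is an embedding with smooth edges, which are straight and have distinct directions near each vertex. The second is a covector field $\rho$ along each zig-zag path $Z$, smooth on edges and constant near corners, with
$$\rho\cdot Z'>0. \tag{3.1}$$
For each embedding the fields $\rho$ form a nonempty convex set. Hence isotopic graphs have drawings joined by a path of drawings. Define the **zig-zag cone**
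$$C_G=\bigcup_Z\{(q,p)=(Z(\sigma),\,r\rho(\sigma)) : r\ge0\}\subset M .$$
It has one half-cylinder for each zig-zag path, glued along $G$, so it is the untwisted surface of [2]. It resembles the surface of [7], with (3.1) replacing the conormal condition. It is smooth outside the set $K$ formed by $G$ and the rays over its vertices.

**Theorem 1.** *Let $P$ be nondegenerate, and let $G$ be a consistent dimer model with the same polygon, with any drawing. There is a homeomorphism $\Phi$ of $M$, isotopic to the identity and a symplectic diffeomorphism off $K$, such that $\Phi(C_G)=\Sigma$.*

The torus $\Phi(T)$ therefore has Lagrangian faces and meets $\Sigma$ exactly along the dimer graph. In the angles $q\circ\Phi^{-1}$, the alga of $\Sigma$ is $G$ itself.

Let $L_G$ be $T\times S^1$ with the circle over each point of $G$ collapsed.

**Theorem 2.** *Under the same hypotheses there is a proper continuous map $f:\mathcal W\to\mathbb R^2\times\mathbb R$ with these properties.*

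1. *Each fibre meets $\{uv\neq0\}$ in a dense subset, which is a smooth Lagrangian submanifold for $\omega_{\mathcal W}$.*
2. *Outside the web, placed in $\mathbb R^2\times\{0\}$, the map $f$ is a topological $T^3$ bundle.*
3. *Over a nonzero point of the leg normal to a side of lattice length $k$, the fibre is $I_k\times S^1$, where $I_k$ is a two-torus with $k$ parallel circles pinched.*
4. *The fibre $f^{-1}(0)$ is homeomorphic to $L_G$, and $\mathcal W$ deformation retracts onto it.*

For symmetric polygons, suitable moduli make the change of angles unnecessary.

**Theorem 3.** *If $\Delta$ is centrally symmetric, there are a nondegenerate $P$ and a graph $\Gamma\subset\Sigma$ which $q$ maps homeomorphically onto a consistent dimer model with polygon $\Delta$. The complement $\Sigma\setminus\Gamma$ consists of half-cylinders bounded by the zig-zag paths.*

## 4. Untwisting inside $(\mathbb C^*)^2$

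### 4.1 Some Rudiments on Symplectic Surfaces

A surface is **cylindrical at infinity** if it is invariant under scaling of $p$ for large $|p|$. Our first tool extends isotopies.

**Lemma 1.** *Let $K\subset M$ be closed. Let $S_\tau$ be a smooth family of properly embedded symplectic surfaces in $M\setminus K$, with velocity $V$ taken $\omega$-orthogonal to $S_\tau$. Put $D=\min(1,\operatorname{dist}(\cdot,K))$.*

*(a) If $V=O(D)$, the family is induced by a Hamiltonian $H$ with $|H|+|dH|=O(D)$. Its flow extends by the identity on $K$ to an isotopy of $M$.*

*(b) For scaling-invariant data on $M\setminus T$, the same holds on $M\setminus T$, with the bounds taken on $|p|=1$ and $H$ homogeneous of degree one.*

*(c) If $K$ is empty and the family is cylindrical at infinity, it is induced by a complete Hamiltonian flow.*

A **cone surface** is a properly embedded surface, cylindrical at infinity, that is smooth and symplectic except at finitely many apexes. Near an apex it must be a cone in $\mathbb R^4$ over a smooth link. Such a cone is **trivial** if it deforms through symplectic cones to a plane. A **filling** of a cone is a symplectically embedded $\mathbb R^2$ that agrees with the cone outside a compact set.

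Trivial cones have fillings. Let $C_\lambda$ be the deformation, with $C_1$ a plane, and take the link of $C_{\lambda(R)}$ on the sphere of radius $R$. Here $\lambda=1$ for small $R$ and $\lambda=0$ for large $R$. The resulting surface is symplectic if $d\lambda/d\log R$ is small. We call this **slow interpolation**.

**Lemma 2.** *Any two fillings of a trivial cone are isotopic through fillings.*

A cone surface with trivial cones is **smoothed** by inserting small fillings. By Lemma 2 the result is unique up to symplectic isotopy. By slow interpolation, its isotopy class is constant in families of cone surfaces. We write $S\sim S'$ when the smoothings are isotopic through symplectic surfaces cylindrical at infinity.

The profiles $\tau\lambda(R)$ join a cone surface to its smoothing with velocity $O(R)$. By Lemma 1(a), the two are related by a homeomorphism of $M$ that is symplectic off the apexes.

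### 4.2 Flattening the Creases

We now turn $C_G$ into a cone surface $S_G$. Away from $K$ it is already symplectic, because $\omega=(\rho\cdot Z')\,dr\wedge d\sigma$.

Fix a small $\kappa>0$. Choose a cutoff $0\le\chi\le1$ that vanishes near $0$, equals $1$ outside $(-1,1)$, and satisfies $|t\chi'(t)|\le\kappa$.

*Corners.* Put the vertex at the origin and normalise $|\rho|=1$. Near a corner, the surface is
$$q=\sigma\rho+YJ\rho,\qquad p=r\rho, \tag{4.1}$$
with $Y(\sigma)$ piecewise linear and $Y(0)=0$. Replace $Y$ by $\chi(\sigma/a(r))Y$. The width $a(r)$ is $\kappa r$ for small $r$ and a small constant for large $r$, with $0\le a'\le\kappa$. For any function $Y(\sigma,r)$, the surface (4.1) has $\omega=dr\wedge d\sigma$.

*Edges.* Over an edge with arclength $\sigma$ and unit tangent $d$, the surface is
$$p=\xi d+hJd, \tag{4.2}$$
with $h(\sigma,\xi)$ piecewise linear in $\xi$ and zero at $\xi=0$. Replace $h$ by $\chi(\xi/b(\sigma))h$. The width $b$ is positive, has $|b'|\le\kappa$, and equals $\kappa$ times the distance to the vertex near each end. For any $h$, the surface (4.2) has $\omega=d\xi\wedge d\sigma$.

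Near a vertex, the first modification occurs where $|q|=O(\kappa|p|)$ and the second where $|p|=O(\kappa|q|)$. Their supports are therefore disjoint.

By (3.1), the sector at a white corner contains $J\rho$, and the sector at a black corner contains $-J\rho$. Distinct corners at a vertex thus have distinct rays, so the modified surface $S_G$ is embedded. Its apexes are the vertices of $G$.

Linear interpolation from $C_G$ to $S_G$ has velocity $O(D)$. On the support of the velocity, the tangent planes stay in a compact set of symplectic planes. Lemma 1(a) gives a homeomorphism carrying $C_G$ to $S_G$, symplectic off $K$.

### 4.3 The Vertices Are Trivial

Put $\pi_\pm=q\pm Jp$, and let $\alpha_\pm$ be the pullbacks of the area form of $\mathbb R^2$. Expanding gives
$$2\omega=\alpha_--\alpha_+ .$$
On the cone at a vertex, (4.1) gives $\alpha_+=-(1+\partial_rY)\omega$, and (4.2) gives $\alpha_+=-(1-\partial_\sigma h)\omega$. Both derivatives are $O(\kappa)$, so $-\alpha_+>0$.

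At a white vertex, $\pi_+$ maps each unflattened half-plane (4.1) onto its own corner sector. It therefore has degree one. On the flattened cone it is a homogeneous local diffeomorphism of degree one, hence a bijection. So the cone is a graph over the $\pi_+$-plane.

Now multiply the coordinate $\pi_-$ by $\lambda\in[0,1]$. The symplectic form becomes
$$\lambda^2\omega-\tfrac12(1-\lambda^2)\alpha_+>0,$$
and at $\lambda=0$ the cone is a plane. At a black vertex, use $\pi_-$ in the same way. Thus all cones of $S_G$ are trivial, and its $\sim$ class is independent of the drawing.

## 5. Seiberg Duality as an Isotopy

### 5.1 Collapsing a Disc

Suppose a drawing has the following form in a disc centred at $o$. The field $\rho$ is constant on each zig-zag arc, different arcs have different rays, and the edges leaving the disc are radial near its boundary.

Replace each arc by the two radii to its ends. Condition (3.1) still holds. Flattening as in §4.2 gives a cone surface $\bar S$ with an apex at $o$.

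**Lemma 3.** *The surface $S_G$ is isotopic, through cone surfaces, to one that differs from $\bar S$ only in a small ball about $o$. The inserted piece has the topology of the untwisted surface of the graph in the disc.*

*Proof.* Extend the legs of the local graph to infinity in $\mathbb R^2$. Flatten its zig-zag cone in $\mathbb R^4$, taking $b=\kappa|q|$ far along the legs.

Each zig-zag arc gives a half-plane of the form (4.1). For $1\le r\le2$, interpolate its function $Y$ to that of the cone of $\bar S$ at $o$, and use the latter for $r\ge2$. This keeps the surface symplectic. It stays embedded because the rays are distinct and, for small $\kappa$, the change avoids the edge modifications. The result $S^0$ agrees with that cone outside a compact set.

Insert $\epsilon S^0$ into $\bar S$. Compare the result with $S_G$ for the drawing whose inner part has been shrunk by $\epsilon$. They differ only in the widths and in the functions $Y$ for $r\ge\epsilon$. Linear interpolation of these data is the required isotopy. ∎

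### 5.2 The Two Moves

*Move (M1).* Start with a drawing of the contracted vertex, say white. Two of its corner vectors $J\rho$ separate the edges into the two groups to be split. Let $d$ bisect the angle containing the first group.

Translate the first group slightly along $d$, and bend its edges gradually back to their original lines. Join the two vertices by an edge in direction $d$. The original constant covectors satisfy (3.1) on the new edge by the choice of $d$, and on the old edges by continuity.

Lemma 3 applies. After smoothing, the inserted piece is a disc, so it fills the trivial cone of the contracted vertex. By Lemma 2, the move preserves $\sim$.

*Move (M2).* Draw the square with white vertices $(\pm1,0)$, black vertices $(0,\pm1)$, and legs along the axes. The four zig-zag arcs travel right, left, up and down. They satisfy (3.1) with $\rho=(\pm1,0)$ and $(0,\pm1)$.

Near $o$, the collapsed surface is the pair of complex lines $xy=0$. Apply to the inserted piece the rotation
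$$(x,y)\mapsto(x,e^{i\theta}y),\qquad 0\le\theta\le\pi .$$
This is symplectic and preserves both lines. At $\theta=\pi$ it reflects the local drawing in the $q_1$-axis, which exchanges left and right turns. The result is the piece for the oppositely coloured square.

With the theorem quoted in §2, we obtain:

> For consistent dimer models $G,G'$ with the same polygon, $S_G\sim S_{G'}$.

## 6. From the Mirror Curve to a Dimer Model

It remains to match one curve with one dimer model. By an $SL(2,\mathbb Z)$ change of coordinates, assume that $\Delta$ has no horizontal side.

### 6.1 Braided Surfaces

A smooth embedded surface is **braided** if $x$ restricts to a finite branched cover with simple positive branch points. We orient the surface by this cover. "Positive" means that the tangent plane at a ramification point is the $y$-plane with its complex orientation.

Thus $\omega_1\ge0$, with equality only at points where $\omega_2>0$. For a compact family of braided surfaces cylindrical at infinity, $\omega_1+\delta\omega_2>0$ for small $\delta$. Scaling $p_2$ by $\delta$ therefore makes the family symplectic. A braided surface that is already symplectic remains so for all $0<\delta\le1$. Hence:

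> Symplectic braided surfaces that are isotopic as braided surfaces are symplectically isotopic.

We use the standard classification over a disc [16]. Two braided surfaces with the same boundary are isotopic relative to that boundary if their monodromy tuples are related by Hurwitz moves $(g,g')\mapsto(g',g'^{-1}gg')$. In particular, a two-sheeted surface with one branch point is determined by its boundary.

A slice $p_1=s$ without branch points is a closed braid. Its **diagram** is its projection to $T$, with $p_2$ as height. The diagram is **positive** if its crossings are transverse and the steeper strand is always higher.

For a positive diagram $\mathcal D$, choose a small box around each crossing. Let $B(\mathcal D)$ be the braided surface that starts at the crossingless resolution of $\mathcal D$ and ends at $\mathcal D$. It is constant outside the boxes and has one branch point in each box.

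We recognise such surfaces as follows. A **bridge piece** is a two-sheeted component, with one branch point, of the preimage of a strip $q_1\in I$.

**(R)** *Suppose that points in the same $x$-fibre have distinct $q_2$, except for pairs in the interior of one of finitely many disjoint bridge pieces. Then the surface is determined up to braided isotopy by the arrangement of its sheets and bridge pieces, and by the number of half twists in the first slice of each piece.*

Indeed, the remaining sheets keep their cyclic order in $q_2$. A fibrewise isotopy makes them independent of $s$ and puts each bridge piece in a box. The half twists determine the boundary of each piece, and the classification applies.

Call a surface over an interval **standard** if, relative to its ends, it is isotopic to an isotopy of crossingless diagrams followed by $B(\mathcal D)$, where $\mathcal D$ is its last diagram.

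**Lemma 4.** *Start with a crossingless diagram. Any surface built by planar isotopies, triple-point moves of positive diagrams, and creation of positive crossings by single branch points in small boxes is standard.*

*Proof.* Induct on the steps. A planar isotopy carries the boxes along and can be transferred to the crossingless end. A new box is disjoint from the old ones, so its branch point slides to their level.

For a triple-point move from $\mathcal D$ to $\mathcal D'$, compare $B(\mathcal D)$ followed by the move with $B(\mathcal D')$. They differ in a box with three strands, where their monodromies are $(\sigma_1,\sigma_2,\sigma_1)$ and $(\sigma_2,\sigma_1,\sigma_2)$ in the braid generators. These are Hurwitz equivalent:
$$(\sigma_1,\sigma_2,\sigma_1)\to(\sigma_2,\sigma_2^{-1}\sigma_1\sigma_2,\sigma_1)\to(\sigma_2,\sigma_1,\sigma_2).\qquad∎$$

### 6.2 A Single Triangle

Consider a trinomial with exponents $m_0,m_1,m_2$ of increasing height, with $m_1$ to the right of $[m_0,m_2]$. Dividing by the middle term exhibits its curve as an unbranched cover of the line $1+A+B=0$.

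The leftward horizontal ray from $m_1$ enters the triangle. Therefore
$$x=\lambda\log A+\lambda'\log B+\text{const},\qquad \lambda,\lambda'<0 .$$
The only critical point on the line satisfies $\lambda/A=\lambda'/B$. It is simple and lies on the real arc $A,B<0$.

The arguments of $A$ and $B$ determine a point of the line unless both are real. On the two unbounded real arcs, $|A|$ and $|B|$ increase together, so $p_1$ is monotone. On the arc $A,B<0$, the function $p_1$ has a single minimum and tends to $+\infty$ at both ends.

Two points with the same $x$ and $q_2$ must therefore lie on a single lift of this last arc. Each lift lies in a bridge piece. The diagrams are crossingless before the minimum, and afterwards have one crossing for each lift. By (R), the trinomial curve is standard.

Far to the left, its diagram approaches the geodesics normal to $[m_0,m_2]$. Far to the right, it approaches the positive diagram formed by the geodesics normal to the other two sides.

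### 6.3 A General Toric Diagram

Triangulate $\Delta$ using only its vertices, and include the segment from the lowest vertex to the highest. Take
$$P=\sum_{m\text{ a vertex}}e^{i\theta_m}\,t^{-\nu(m)}\,(z,w)^m ,$$
where the $\theta_m$ are generic, $\nu$ is a generic convex lifting of the triangulation, and $t$ is large.

We use the usual tropical description [17]. The curve lies near the dual tree, scaled by $\log t$. It is $C^1$-close to a trinomial curve near each vertex of the tree and to a binomial curve along each edge, because the other monomials are uniformly small there. In particular, $P$ is nondegenerate.

The vertices of the tree have distinct values of $p_1$. Place $p_1=0$ on the edge dual to the chosen segment, where the diagram is crossingless.

As $p_1$ increases, each tropical vertex splits one family of geodesics into two, as in §6.2. The families present at any stage are dual to a convex chain of segments. Their slopes therefore increase strictly with their heights, and the diagram is positive.

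At each splitting, put the active family in standard form. This does not disturb the others, whose heights are far away. Its initial crossingless isotopy can be taken linear, since ordered graphs in the universal cover form a convex set. Draw the resolution with slopes between those of the two outgoing families. The active strands then remain transverse to all other families throughout that isotopy.

After a generic perturbation, only the steps of Lemma 4 occur. The right half of the curve is therefore standard. The same holds for the left half, by $(x,y)\mapsto(-x,-y)$.

Each end has the form $y=kx+c+o(1)$. A slow cutoff removes $\operatorname{Re}c$ and the error term, making the curve cylindrical at infinity. Parallel ends lie over distinct geodesics and do not collide. This deformation is symplectic and braided, and has bounded velocity. Call the result $\Sigma'$.

We have shown that $\Sigma'$ is braided-isotopic to
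$$B(\mathcal D_-)\cup B(\mathcal D_+), \tag{6.1}$$
with the first piece placed on the left by the above symmetry. The diagrams $\mathcal D_\pm$ are planar-isotopic to the arrangements of right-going and left-going geodesics. They have a common resolution, whose strands we call **wires**.

### 6.4 The Associated Dimer Model

At each crossing of $\mathcal D_\pm$, join the two adjacent wires by a vertical edge. Arrange that these edges have distinct values of $q_1$. Colour the lower end white and the upper end black for $\mathcal D_+$, and reverse the colours for $\mathcal D_-$. This gives a graph $G_0$ of the kind used by Fock and Marshakov [18].

Its zig-zag paths reproduce $\mathcal D_+$ and $\mathcal D_-$. At least one arrangement contains nonparallel geodesics, so its faces are discs. Lifted zig-zag paths are simple. Two travelling to the same side share at most one edge, while two travelling to opposite sides pass their common edges in opposite orders. Thus $G_0$ is consistent, with polygon $\Delta$.

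Contract each vertical edge to an X with slopes $\pm1$, keeping the wires as graphs over $q_1$. At a crossing of $\mathcal D_+$, use these covectors:

| Arc | Route | $\rho$ |
|---|---|---|
| 1 | southwest to northeast | $(2,1)$ |
| 2 | northwest to southeast | $(2,-1)$ |
| 3 | northeast to northwest | $(-2,1)$ |
| 4 | southeast to southwest | $(-2,-1)$ |

They satisfy (3.1) both before and after contraction. For $\mathcal D_-$, rotate the picture by $\pi$. Elsewhere, choose $\rho_1$ to have the sign of the direction of travel. Let $\bar S$ be the collapsed cone surface.

We have $\omega_1>0$ on $\bar S$. This is immediate before flattening. Up to $O(\kappa)$, flattening replaces $\partial_\sigma q$ in (4.1) and $\partial_\xi p$ in (4.2) by positive combinations of vectors whose first components have the same sign. Hence $\bar S$ is braided off its apexes.

On the unflattened cone at a crossing of $\mathcal D_+$, the difference between the two values of $y$ is
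$$p_1+2iq_1\quad(p_1>0),\qquad |p_1|+2i|q_1|\quad(p_1<0).$$
There is one positive half twist on the right and none on the left. The link is therefore the closed two-strand braid $\sigma_1$.

This cone is trivial. Shrink $y$, and deform the braid to obtain $\{r(ce^{2i\theta},e^{i\theta})\}$ with $c$ large. These cones are embedded and symplectic for all $c\ge0$, and $c=0$ gives a plane. The piece inserted by Lemma 3 is a disc, so Lemma 2 gives $S_{G_0}\sim\bar S$.

Finally, fill each apex by a braided disc with one branch point. After scaling $p_2$ by a small $\delta$, these discs are symplectic and smooth the scaled cone surface. By (R), the resulting surface is braided-isotopic to (6.1). Thus $\bar S\sim\Sigma'$.

### 6.5 Summary: Proof of Theorem 1

We have proved
$$S_G\sim S_{G_0}\sim\bar S\sim\Sigma'. \tag{6.2}$$
Lemma 1(c) makes the isotopies of smoothings ambient. Lemma 1(a) carries $\Sigma'$ back to the algebraic curve of §6.3.

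Nondegenerate polynomials with polygon $\Delta$ form a Zariski open, hence connected, set. Along a path of them, the normal speed $|\dot P|/|dP|$ is bounded on the curves. At infinity this follows from the simplicity of the roots on each side. Lemma 1(a) therefore carries our curve to any given $\Sigma$.

Composing these maps with the flattening and smoothing homeomorphisms of §4 gives $\Phi$. ∎

## 7. The $T^3$ Fibration

### 7.1 The Reduced Spaces

The circle rotating $u$ and $v$ oppositely has moment map $\mu=(|u|^2-|v|^2)/2$. The map $(\mu,z,w)$ identifies $\mathcal W/S^1$ with $\mathbb R\times M$, and the fixed locus is $\{0\}\times\Sigma$. On $M\setminus\Sigma$, the reduced form is
$$\omega_\mu=\omega+d(F\,d\arg P),\qquad F=\tfrac12\Big(\sqrt{\mu^2+|P|^2}-|\mu|\Big).$$

We remove the second term by Moser's method, as in [11], while keeping $\Sigma$ fixed. Put $\ell=\log|P|$, $N=|\nabla\ell|$ and $F'=dF/d\ell$, and note that $F'\ge F$. The Moser field for $\omega+\tau\,d(F\,d\arg P)$ is
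$$V_\tau=-\frac{F\,\nabla\ell}{1+\tau F'N^2}.$$
Along its trajectories,
$$\frac{d(\tau F)}{d\tau}=\frac{F}{1+\tau F'N^2}>0,\qquad
|V_\tau|=N\frac{d(\tau F)}{d\tau}\le\frac12\sqrt{\frac F\tau}. \tag{7.1}$$

In forward time $F$ decreases, so a trajectory has length at most $\sqrt{F(0)}$. It cannot reach $\Sigma$, because $\tau F$ increases.

In backward time from $\tau=1$, the function $\ell$ increases. The length travelled where $N\le N_0$ is at most $N_0F(1)$. The remaining length is at most $(\ell-\ell(1))/N_0$. Since $\ell\le c(1+|p|)$ for some $c$, taking $N_0=2c$ bounds the trajectory.

The time-one map $\Psi_\mu$ is therefore a diffeomorphism of $M\setminus\Sigma$ with $\Psi_\mu^*\omega_\mu=\omega$. It moves points by at most $\sqrt{|P|/2}$, so it extends by the identity on $\Sigma$, continuously in $\mu$. By invariance of domain, these maps together form a homeomorphism of $\mathbb R\times M$.

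### 7.2 Straightening the Legs

Extend the cylindrical ends occurring in (6.2) to scaling-invariant surfaces in $M\setminus T$. The first is $C_G$ with its corners flattened at constant width. The last is the union of the cylinders (geodesic)$\times$(normal ray), which $p$ maps onto the legs of the web.

Precede this family by the linear flattening from $C_G\setminus G$. Lemma 1(b) gives a homogeneous Hamiltonian $H$ inducing the whole deformation. Let $\Theta_0$ be its time-one map on $M\setminus T$.

For $\mu\ne0$, let $\Theta_\mu$ be the time-one map of $\chi(|p|/|\mu|)H$. The bounds in Lemma 1 make it a homeomorphism of $M$, symplectic off $K$.

All these flows change $|p|$ by a uniformly bounded factor. Consequently $\Theta_\mu=\Theta_0$ where $|p|/|\mu|$ is large. The maps $\Theta_\mu$ thus form a homeomorphism of $(\mathbb R\times M)\setminus(\{0\}\times T)$, and $p\circ\Theta_\mu$ extends continuously by zero over $\{0\}\times T$. Completing a homogeneous fibration by a central fibre in this way follows [13].

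### 7.3 Proof of Theorem 2

Define
$$f=\big(p\circ\Theta_\mu\circ\Phi^{-1}\circ\Psi_\mu^{-1}(z,w),\ \mu\big).$$
This map is continuous and proper. Each fibre is the preimage of a two-torus in one reduced space.

Off $\Sigma$, all three coordinate changes are symplectic. The torus is therefore smooth and Lagrangian there, and so is its preimage. This part is dense: $K$ is one-dimensional, and a Lagrangian surface cannot share an open set with a symplectic one. This proves (1).

Over $\mathbb R^3\setminus\{0\}$, the quotient $\mathcal W/S^1$ is a trivial two-torus bundle. Off the fixed locus, the circle bundle is trivialised by $\arg u$ for $\mu\ge0$ and by $\arg v$ for $\mu\le0$. The fixed locus maps onto the web. Over a leg, it meets the torus in $k$ parallel geodesics. This proves (2) and (3).

The central torus is $\Phi(T)$, and it meets $\Sigma$ in $\Phi(G)$. Hence $f^{-1}(0)\cong L_G$.

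To retract onto it, first shrink $\mu$ to zero, keeping $z,w$ and the phases of $u,v$ fixed. The level $\mu=0$ is identified by $\Phi$ and $\arg u$ with $M\times S^1$, collapsed over $C_G$. Scaling $p$ to zero preserves $C_G$ and retracts this space onto $L_G$. This proves (4). ∎

### 7.4 Examples

Each face of $G$ gives a map $S^3\to L_G$, obtained by collapsing the circles over the boundary of a disc. These are the D6-branes of [2]. They meet along the edges of $G$.

**$\mathbb C^3$ and the conifold.** For $\mathbb C^3$, the graph has two vertices and three edges. The web is a Y and the central fibre has Euler characteristic $-1$, as for the negative vertex. For the conifold, the web is a cross and the two faces give the two D6-branes.

**$\mathbb F_0$.** The two toric phases give two fibrations of the same $\mathcal W$, with the same web. Their central fibres each have four components, meeting along eight and twelve edges respectively.

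**Isoradial models.** In an isoradial embedding, the rhombi along a zig-zag path share one side direction. Taking $\rho$ perpendicular to that side satisfies (3.1) with $\rho$ constant. We may then omit $\Theta_\mu$, and the discriminant becomes the union of the rays $\mathbb R_{\ge0}\rho$. The two zig-zag paths through an edge have rays separated by its rhombus angle, in the isoradial metric. By [19], this angle is $\pi$ times the R-charge of the corresponding field.

## 8. Dimer Models from Algae: Symmetric Diagrams

We now prove Theorem 3. A centrally symmetric lattice polygon is a translate of a Minkowski sum of primitive segments $[0,e_j]$. Take
$$P=\prod_j\big(1-c_j(z,w)^{e_j}\big)-\epsilon,$$
with generic $c_j$ of modulus one.

At $\epsilon=0$, the curve is a union of cylinders. They meet $T$ in geodesics with no triple points, and the nodes of the curve are exactly the crossings of these geodesics. For small $\epsilon\ne0$, the polynomial is nondegenerate.

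Near a node, make a real linear change of the logarithmic coordinates, centred at the node. The equation becomes $XYU=\epsilon$ with $U(0)\ne0$, and the alga projection becomes $(\operatorname{Im}X,\operatorname{Im}Y)$. Choose $\arg\epsilon$ so that $\epsilon/U(0)$ is nonreal at every node. After real rescaling, the curve converges to
$$XY=e^{i\beta},\qquad \sin\beta\ne0 .$$

On this model, take the circle $|X|=|Y|$ and the four legs $X=i\tau$ and $Y=i\tau$, with $|\tau|\ge1$. The circle projects to the ellipse $(\sin\theta,\sin(\beta-\theta))$, inscribed in $[-1,1]^2$. The legs project to
$$(\tau,-\cos\beta/\tau)\quad\text{and}\quad(-\cos\beta/\tau,\tau).$$
They leave the ellipse transversely. They are disjoint because $|\cos\beta|<1$.

This embedded picture persists for small $\epsilon$. On compact sets of rescaled coordinates, it follows from $C^1$ convergence. On the rest of a small neighbourhood of the node, each leg is a graph over one coordinate, with the other of modulus less than one. Between nodes, continue the legs by arcs $C^1$-close to the geodesic segments. We obtain a graph $\Gamma$ on which $q$ is injective.

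Cutting along $\Gamma$ leaves two half-cylinders for each $j$. At a node, each semicircle $\pm\operatorname{Re}X>0$ contains exactly one attachment point of a $Y$-leg, and conversely. The boundary curves thus follow the zig-zag paths of the square in §5.2, or of its mirror image. We colour the vertices accordingly.

The lifted paths are simple. Paths along nonparallel geodesics share one edge. The two paths along the same geodesic pass their common edges in opposite orders, and all other pairs are disjoint. Their classes are the normals of $\Delta$. So $q(\Gamma)$ is consistent, with polygon $\Delta$. ∎

Doubled line arrangements were used combinatorially for symmetric polygons by Holmes [20]. The argument above lifts such a graph to the curve.

## 9. Discussion

The pinched $T^3$ proposed in [2] is a Lagrangian fibre of the mirror for every toric singularity and every toric phase. Seiberg duality changes the fibration while leaving the mirror and the discriminant fixed.

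There are two limits to these results. First, the fibration is only continuous, and we do not claim that its fibres are special Lagrangian. That would require the periods of the faces to have equal phases, which constrains the moduli.

Second, Theorem 1 uses a symplectic change of angular coordinates. The original conjecture of [2], for the unmodified argument map, is proved here only for centrally symmetric diagrams and the dimer models of §8. We leave its general case open.

## Appendix A. Two Symplectic Lemmas

**Proof of Lemma 1.** The form $\iota_V\omega$ vanishes on $TS_\tau$. Locally there is therefore a function $H$ with $H=0$ and $dH=-\iota_V\omega$ along $S_\tau$. These conditions survive patching by a partition of unity $\varphi_j$. The Hamiltonian field equals $V$ on $S_\tau$, so its flow follows the family.

For (a), multiply each compactly supported term by a cutoff in a sufficiently thin tube about $S_\tau$. The term vanishes on $S_\tau$. Its value therefore becomes arbitrarily small, and its gradient is bounded by $C\varphi_j|V|$ plus an arbitrarily small error, with $C$ universal. Choose the errors below $2^{-j}D$ and sum. This gives $|H|+|dH|=O(D)$.

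Trajectories then change their distance to $K$ by a bounded factor and cannot escape in finite time. The flow and its inverse extend continuously by the identity on $K$.

For (b), carry out the construction on $|p|=1$ and extend homogeneously. This gives the required differential, since the scaling direction is tangent to the surfaces. For (c), patch a homogeneous Hamiltonian at infinity to one on a compact set. Then $|p|$ grows at most exponentially, so the flow is complete. ∎

**Proof of Lemma 2.** First suppose the cone is $\mathbb C\times\{0\}$. We use Gromov's theorem [21]. On $S^2\times S^2$ with equal areas, every compatible almost complex structure has a unique holomorphic sphere of class $[S^2\times\mathrm{pt}]$ through each point. This sphere is embedded and depends smoothly on the structure.

Given a filling, choose a compatible structure $J_0$ that makes it holomorphic and is standard outside a ball. Join $J_0$ to the standard structure by structures $J_\tau$ that are standard outside the ball. Compactify to $\mathbb P^1\times\mathbb P^1$, with equal area forms that are standard on large discs.

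The $J_\tau$-spheres through $(\infty,0)$ join the compactified filling to $\mathbb P^1\times\{0\}$. By positivity of intersections, they avoid $\mathbb P^1\times\{\infty\}$. For large $|x|$ they are graphs of holomorphic functions vanishing at infinity. Cutting these functions off far away gives an isotopy through fillings.

Now let $C$ be any trivial cone. Outside a filling, insert a slow interpolation from $C$ to $\mathbb C\times\{0\}$, a long flat annulus, and the reverse interpolation. This insertion is an isotopy, since the path out and back is contractible.

If the annulus is long enough, the first case straightens everything inside it. The resulting filling depends only on the chosen interpolation. Applying this to both fillings proves the lemma. ∎

## References

1. A. Hanany and K. D. Kennaway, hep-th/0503149; S. Franco, A. Hanany, K. D. Kennaway, D. Vegh and B. Wecht, hep-th/0504110.
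2. B. Feng, Y.-H. He, K. D. Kennaway and C. Vafa, *Dimer models from mirror symmetry and quivering amoebae*, hep-th/0511287.
3. K. Ueda and M. Yamazaki, math/0605780, math/0606548 and math/0703267.
4. M. Futaki and K. Ueda, *Dimer models and homological mirror symmetry for triangles*, arXiv:1004.3620.
5. J. Forsgård, *On dimer models and coamoebas*, arXiv:1602.01826.
6. M. Futaki and K. Ueda, *Exact Lefschetz fibrations associated with dimer models*, arXiv:0912.1656.
7. V. Shende, D. Treumann, H. Williams and E. Zaslow, *Cluster varieties from Legendrian knots*, arXiv:1512.08942.
8. D. Treumann, H. Williams and E. Zaslow, *Kasteleyn operators from mirror symmetry*, arXiv:1810.05985.
9. M. Gross, *Topological mirror symmetry*, Invent. Math. 144 (2001).
10. R. Castaño-Bernard and D. Matessi, *Lagrangian 3-torus fibrations*, math/0611139.
11. M. Abouzaid, D. Auroux and L. Katzarkov, *Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces*, arXiv:1205.0053.
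12. S.-C. Lau, *Affine elliptic surfaces with type-A singularities and orbi-conifolds*, arXiv:1802.08891.
13. J. D. Evans and M. Mauri, *Constructing local models for Lagrangian torus fibrations*, arXiv:1905.09229.
14. A. B. Goncharov and R. Kenyon, *Dimers and cluster integrable systems*, arXiv:1107.5588.
15. P. Galashin and T. George, *Move-reduced graphs on a torus*, arXiv:2212.12962.
16. L. Rudolph, *Braided surfaces and Seifert ribbons for closed braids*, Comment. Math. Helv. 58 (1983); S. Kamada, *Braid and Knot Theory in Dimension Four*, AMS, 2002.
17. G. Mikhalkin, *Decomposition into pairs-of-pants for complex algebraic hypersurfaces*, Topology 43 (2004).
18. V. Fock and A. Marshakov, *Loop groups, clusters, dimers and integrable systems*, arXiv:1401.1606.
19. A. Hanany and D. Vegh, *Quivers, tilings, branes and rhombi*, hep-th/0511063.
20. D. Holmes, *Affine dimers from characteristic polygons*, 2021.
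21. M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), §2.4; D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, §9.4.
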